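\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\weights}{C^{\infty}_{+}(M)}

\title{Generic Dirac eigenspinors have no zeros:\\ a short proof in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected spin manifold. A theorem of A.\,Hermann says
that, if $M$ has dimension $2$ or $3$, then for a generic metric in any
conformal class no non-harmonic eigenspinor of the Dirac operator has a zero.
We give a short proof, which is valid in every dimension $n\geq2$.
It uses only the leading singularity of Green's function, and it needs
neither unique continuation nor the generic simplicity of the eigenvalues.
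\end{abstract}

\tableofcontents

\section{Overview}

A solution of a Dirac equation often defines a geometric object only away
from its zeros. For instance, B.\,Ammann minimizes the first positive Dirac
eigenvalue among conformal metrics of unit volume by rescaling with a power
of the length of a spinor, and the resulting metric degenerates where this
spinor vanishes (see \cite{am09}). The spinor solves a non-linear equation,
and it is conjectured in \cite{amm} that generically it has no zeros.

We treat the corresponding linear question. By a result of C.\,B\"ar the zero
set of an eigenspinor has codimension at least $2$ (see \cite{baer97}).
It need not be empty: on the round sphere the higher eigenspaces are so large
that one can prescribe a zero at any point (see \cite{baer96}).
For a closed spin manifold $M$ we write $N(M)$ for the set of smooth
Riemannian metrics for which no eigenspinor with non-zero eigenvalue has a
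zero, and we write $[g]$ for the conformal class of a metric $g$.

\begin{theorem}
\label{main}
Fix an orientation, a spin structure and a Riemannian metric $g$ on a closed
connected spin manifold $M$ of dimension $n\geq2$. For each
$k\in\{0,1,\dots,\infty\}$ the set $N(M)\cap[g]$ is residual in $[g]$ in the
$C^k$-topology.
\end{theorem}

Here residual means containing an intersection of countably many dense open
sets. For $n\in\{2,3\}$ and $k\geq1$ this is the main theorem of
A.\,Hermann's thesis \cite{he12}, published in \cite{he14}. We know of no
earlier proof for $n\geq4$. Harmonic spinors have to be excluded, as surfaces
of genus $2$ show (see \cite{he12}, Section 4.1).

Hermann shows that the value of an eigenspinor $\psi$ at a zero $p$ can be
moved in \emph{every} direction of the fibre by conformal deformations, and
then applies the parametric transversality theorem. For this he makes the
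eigenvalue simple by a theorem of M.\,Dahl \cite{dahl} and computes two terms
of the expansion of Green's function. If some direction is missed, an
induction, carried out in \cite{he12} separately for $n=2$ and $n=3$, shows
that all Taylor coefficients of $\psi$ at $p$ vanish. This contradicts
Aronszajn's unique continuation theorem. The obstacle to this induction for
$n\geq4$ is explained in Section 6.2 of \cite{he12}.

The idea of our proof is that \emph{one} direction outside
$U:=\im\nabla\psi|_p$ is enough. Indeed, by Sard's theorem, for a generic
metric all first variations of $\psi$ at a zero $p$ lie in $U$. The leading
term of Green's function then shows that the Clifford product $x\cdot\psi(x)$
lies in $U$ up to an error $o(|x|)\,|\psi(x)|$, where $x$ denotes normal
coordinates at $p$. If $U\neq0$, this yields a homotopy between a
diffeomorphism of spheres and an even map, which is impossible. So $U=0$, and
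the same estimate forces $\psi$ to vanish near $p$. The zero set is therefore
open and closed, hence empty.

Several ingredients are borrowed. The study of generic eigenfunctions by
Sard's theorem goes back to K.\,Uhlenbeck \cite{uh}. The use of Green's
function to express the variation of $\psi(p)$, leading to
(\ref{orthogonal}) below, is Hermann's. Our treatment of multiple eigenvalues
adapts an argument from \cite{dahl}, and Lemma \ref{sard} is a variant of
J.\,Mather's refinement of the parametric transversality theorem
(see \cite{ma}, \cite{ich}). All these steps are proved below.

Section \ref{facts} lists the textbook facts that we assume.
In Section \ref{greensection} we construct Green's function, and in
Section \ref{generic} we prove Theorem \ref{main}.

\section{Recollection of standard facts}
\label{facts}

\subsection{Spin geometry and elliptic estimates}

From now on $M$ and $g$ are as in Theorem \ref{main}. Let $\Sigma M$ be the
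spinor bundle, $\nabla$ its connection and $D$ the Dirac operator of $g$
(see \cite{lm}). Integrals refer to $g$ and extend over $M$ unless indicated
otherwise. Functions are real-valued. We regard $\Sigma M$ as a real vector
bundle, and $\langle.,.\rangle$ is the \emph{real part} of its hermitian
metric. Clifford multiplication by a vector $X$ is skew-symmetric with square
$-|X|^2$, so that
\begin{equation}
  \label{clifford}
  |X\cdot\varphi|=|X|\,|\varphi|,\qquad \langle X\cdot\varphi,\varphi\rangle=0.
\end{equation}
On a smooth compact domain $\Omega$ with outer unit normal $\nu$ one has
\begin{equation}
  \label{stokes}
  \int_\Omega\big(\langle D\chi,\xi\rangle-\langle\chi,D\xi\rangle\big)
  =\int_{\partial\Omega}\langle\nu\cdot\chi,\xi\rangle.
\end{equation}
At a zero $p$ of a spinor $\psi$ the linear map
$\nabla\psi|_p\colon T_pM\to\Sigma_pM$ agrees with the ordinary derivative of
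$\psi$ in any local trivialization.

Let $L=D-V$ with $V\in C^\infty(M)$, and let $1<q<\infty$. Since $L$ is
elliptic and formally self-adjoint, the following holds
(see e.\,g.\,the appendix of \cite{bes}).
\begin{enumerate}
\item[(E1)] We have
$\|\xi\|_{W^{1,q}}\leq C(\|L\xi\|_{L^q}+\|\xi\|_{L^q})$, and a weak solution
of $L\xi=R$ is smooth on every open set on which $R$ is smooth.
\item[(E2)] If $R\in L^q$ is orthogonal to $\ker L$, then $R=L\zeta$ for some
$\zeta\in W^{1,q}$.
\item[(E3)] If $\xi$ is smooth on a closed ball $B$ with centre $x$ and small
radius $\rho$, then, with $C$ independent of $\xi$, $x$ and $\rho$,
\[
  |\xi(x)|\leq C\big(\rho^{-n/q}\|\xi\|_{L^q(B)}+\rho\sup_B|L\xi|\big).
\]
\end{enumerate}
The last statement is the usual interior estimate. After $B$ is rescaled to
the unit ball, the operators $\rho L$ are uniformly elliptic with uniformly
smooth coefficients, and one applies the local form of (E1) and Sobolev's
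embedding theorem finitely many times.

\subsection{Eigenspinors for conformal metrics}
\label{conformal}

Let $\weights$ be the set of positive smooth functions on $M$. It carries the
$C^\infty$-topology unless we say otherwise. The map $w\mapsto w^2g$ is a
homeomorphism onto $[g]$ for each $C^k$-topology. Under the natural
identification of spinor bundles the Dirac operator of $w^2g$ is
$w^{-(n+1)/2}Dw^{(n-1)/2}$ (see \cite{hit}, \cite{lm}). Multiplication by
$w^{(n-1)/2}$ does not change zero sets and conjugates this operator to
$A_w:=w^{-1}D$. Thus we have to study the equation
\[
  D\psi=\lambda w\psi.
\]
The operator $A_w$ is self-adjoint for the $L^2$-product with weight $w$, and
its spectrum is discrete and unbounded in both directions. We list its
non-zero eigenvalues with multiplicity as
\[
  \dots\leq\lambda_{-2}(w)\leq\lambda_{-1}(w)<0<\lambda_1(w)\leq\lambda_2(w)\leq\dots
\]
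and put $E_j(w):=\ker(D-\lambda_j(w)w)$.

We recall the spectral projections (see \cite{kato}, Sections III.6 and IV.3).
Let $\Gamma\subset\C$ be a circle which misses the spectrum of $A_{w_0}$.
The operator $A_w\colon W^{1,2}\to L^2$ depends continuously on $w$ in the
$C^0$-topology. Hence for $w$ uniformly close to $w_0$ the projection
\[
  \Pi_w:=\frac{1}{2\pi i}\oint_\Gamma(z-A_w)^{-1}\,dz
\]
onto the sum of the eigenspaces with eigenvalue inside $\Gamma$ is defined,
is continuous in $w$ and has constant rank. As $\ker A_w=\ker D$ does not
depend on $w$, no eigenvalue can reach or leave $0$. Therefore each
$\lambda_j$ is continuous in the $C^0$-topology.

For every integer $s\geq0$ the bounded operator
$A_w\colon W^{s+1,2}\to W^{s,2}$ depends smoothly on $w\in\weights$, and
inversion of operators is smooth. So for a fixed smooth spinor $\psi_0$ the
family $\psi_w:=\Pi_w\psi_0$ is smooth in $w$ with respect to every Sobolev
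norm, and thus with respect to every $C^k$-norm. We call this a smooth family.
In particular, for each $f\in C^\infty(M)$ the map
$(t,x)\mapsto\psi_{w+tf}(x)$ is smooth, and $\psi_w(x)$, $\nabla\psi_w|_x$ and
\[
  \chi_{w,f}(x):=\frac{d}{dt}\Big|_{t=0}\psi_{w+tf}(x)
\]
are continuous in $(w,x)$.

\section{The leading term of Green's function}
\label{greensection}

Near a point $p$ we use normal coordinates $x\in T_pM$, and we identify the
fibres of $\Sigma M$ isometrically with $\Sigma_pM$ by radial parallel
transport. The product $x\cdot\varphi$ is taken in $\Sigma_pM$. Let $\omega$
be the volume of the unit sphere $S^{n-1}$. The following lemma is classical;
finer expansions can be found in \cite{he14}.

\begin{lemma}
\label{green}
Let $L=D-V$ with $V\in C^\infty(M)$, and suppose that all elements of $\ker L$
vanish at $p$. For every $\varphi\in\Sigma_pM$ there is an integrable spinor
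$G$, smooth on $M\setminus\{p\}$, such that
\begin{align}
  \label{reproduce}
  \int\langle L\chi,G\rangle&=\langle\chi(p),\varphi\rangle
  &&\text{for all smooth spinors }\chi,\\
  \label{pole}
  G(x)&=-\frac{x\cdot\varphi}{\omega|x|^n}+o(|x|^{1-n})
  &&\text{as }x\to0.
\end{align}
\end{lemma}

\begin{proof}
Choose a smooth spinor $K$ on $M\setminus\{p\}$ which equals
$-x\cdot\varphi/(\omega|x|^n)$ near $p$. There $K$ is annihilated by the
Euclidean Dirac operator $\sum_i e_i\cdot\partial_i$, whose first order
coefficients differ from those of $L$ by $O(|x|)$. Hence $R:=LK$, computed on
$M\setminus\{p\}$, is $O(|x|^{1-n})$. In particular $R\in L^q$ for some $q>1$.
Applying (\ref{stokes}) to $M\setminus B_\varepsilon(p)$, where $\nu=-x/|x|$,
and letting $\varepsilon\to0$ gives
\[
  \int\langle L\chi,K\rangle=\langle\chi(p),\varphi\rangle+\int\langle\chi,R\rangle.
\]
Taking $\chi\in\ker L$ we see that $R$ is orthogonal to $\ker L$. By (E2)
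there is $\zeta\in W^{1,q}\subset L^{n/(n-1)}$ with $L\zeta=R$, and $\zeta$ is
smooth away from $p$. So $G:=K-\zeta$ satisfies (\ref{reproduce}). On the ball
$B$ with centre $x$ and radius $|x|/2$ the estimate (E3), with exponent
$n/(n-1)$, gives
\[
  |x|^{n-1}|\zeta(x)|\leq C\big(\|\zeta\|_{L^{n/(n-1)}(B)}+|x|\big).
\]
The right hand side tends to $0$ as $x\to0$, which proves (\ref{pole}).
\end{proof}

\section{Eigenspinors for generic conformal factors}
\label{generic}

\subsection{Sard's theorem and the degree}

The first lemma takes the place of the transversality theorem. It makes no
assumption on the family of sections.

\begin{lemma}
\label{sard}
Let $I$ be an open interval and let $\psi_t(x)\in\Sigma_xM$ be smooth in
$(t,x)\in I\times M$. For almost every $t\in I$ we have
\[
  \partial_t\psi_t(p)\in\im\nabla\psi_t|_p\qquad\text{at every zero $p$ of $\psi_t$}.
\]
\end{lemma}

\begin{proof}
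Since finitely many trivializations cover $M$, it suffices to consider a
smooth map $F=(F_1,\dots,F_N)\colon I\times\Omega\to\R^N$ with
$\Omega\subset\R^n$ open. For $J\subset\{1,\dots,N\}$ let $Z_J$ be the set of
points at which the $F_i$, $i\in J$, vanish and have linearly independent
differentials; in particular $Z_\emptyset=I\times\Omega$. Each $Z_J$ is a
submanifold. By Sard's theorem almost every $t$ is a regular value of all the
projections $Z_J\to I$.

Take such a $t$ and let $F(t,p)=0$. Choose $J$ such that at $(t,p)$ the $dF_i$,
$i\in J$, form a basis of the span of $dF_1,\dots,dF_N$. Then $(t,p)\in Z_J$,
and the tangent space of $Z_J$ at this point is $\ker dF$. As $t$ is a regular
value, this space contains a vector of the form $(1,X)$. Thus
$\partial_tF=-\partial_XF$ at $(t,p)$.
\end{proof}

\begin{lemma}
\label{degree}
Let $P\colon T_pM\to\Sigma_pM$ be a real linear map such that
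$X\cdot P(X)\in\im P$ for all $X\in T_pM$. Then $P=0$.
\end{lemma}

\begin{proof}
Suppose that $P\neq0$. By (\ref{clifford}) the formulas
\[
  a(X):=\frac{P(X)}{|P(X)|},\qquad b(X):=X\cdot a(X)
\]
define maps from the unit sphere of $(\ker P)^\perp$ to the unit sphere of
$\im P$ with $a(X)\perp b(X)$ for all $X$. So the common dimension of these
spheres is positive, and $a\cos\theta+b\sin\theta$, $0\leq\theta\leq\pi/2$, is
a homotopy from $a$ to $b$. The diffeomorphism $a$ has degree $1$ modulo $2$.
Since $b(-X)=b(X)$, preimages under $b$ come in pairs, and $b$ has degree $0$
modulo $2$. This contradicts the homotopy invariance of the degree
(see \cite{mi}, \S4).
\end{proof}

\subsection{Eigenspinors in arbitrary dimension}

Fix $j\in\Z\setminus\{0\}$ and let $N_j$ be the set of $w\in\weights$ for
which no element of $E_j(w)\setminus\{0\}$ has a zero. The set $N(M)\cap[g]$
corresponds to $\bigcap_jN_j$. Hence Theorem \ref{main} is a consequence of
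the next statement.

\begin{theorem}
\label{opendense}
The set $N_j\subset\weights$ is open in the $C^0$-topology and dense in the
$C^\infty$-topology.
\end{theorem}

We first reduce the question to a single family of eigenspinors.

\begin{lemma}
\label{family}
Every non-empty open subset of $\weights$ contains a non-empty open set $O$
carrying a smooth family $\psi_w\in E_j(w)\setminus\{0\}$, such that the
following holds for all $w\in O$, with $\lambda:=\lambda_j(w)$.
\begin{enumerate}
\item[a)] For each $f\in C^\infty(M)$ there is $c\in\R$ with
$(D-\lambda w)\chi_{w,f}=(\lambda f+cw)\psi_w$.
\item[b)] All elements of $E_j(w)\setminus\{0\}$ have the same zero set.
\end{enumerate}
\end{lemma}

\begin{proof}
In the given set choose $w_0$ such that $\dim E_j(w_0)$ is minimal, and define
$\Pi_w$ by a small circle around $\lambda_j(w_0)$. For $w$ near $w_0$ we have
$E_j(w)\subset\im\Pi_w$ and $\dim\im\Pi_w=\dim E_j(w_0)\leq\dim E_j(w)$.
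Thus $\im\Pi_w=E_j(w)$. Pick $\psi_0\in E_j(w_0)\setminus\{0\}$ and put
$\psi_w:=\Pi_w\psi_0$. On a small open neighbourhood $O$ of $w_0$ this is a
non-zero element of $E_j(w)$.

Let $w\in O$ and $f\in C^\infty(M)$, and let $\xi_t\in E_j(w+tf)$ be any smooth
family with $\xi_0\neq0$. The function
$\lambda_j(w+tf)=\int\langle D\xi_t,\xi_t\rangle\big/\int(w+tf)|\xi_t|^2$
has a derivative $c$ at $t=0$, which does not depend on the family $\xi_t$.
Differentiating the eigenvalue equation gives
\begin{equation}
  \label{variation}
  (D-\lambda w)\,\partial_t\xi_t|_{t=0}=(\lambda f+cw)\xi_0.
\end{equation}
For $\xi_t=\psi_{w+tf}$ this is a). Now let $\xi\in E_j(w)$ satisfy
$\int w|\xi|^2=1$ and take $\xi_t=\Pi_{w+tf}\xi$. Integrating
(\ref{variation}) against $\xi$ yields $0=\lambda\int f|\xi|^2+c$. Since
$\lambda\neq0$ and $f$ is arbitrary, the function $|\xi|^2$ is the same for
all such $\xi$. This proves b).
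\end{proof}

The next lemma is the central step. We fix a countable set
$\mathcal F\subset C^\infty(M)$ which is dense in $C^0(M)$.

\begin{lemma}
\label{key}
In the situation of Lemma \ref{family} let $w\in O$, let $p$ be a zero of
$\psi:=\psi_w$ and put $U:=\im\nabla\psi|_p$. If $\chi_{w,f}(p)\in U$ for all
$f\in\mathcal F$, then $\psi$ vanishes on a neighbourhood of $p$.
\end{lemma}

\begin{proof}
Let $\varphi\in U^\perp$. By Lemma \ref{family}\,b) we can apply
Lemma \ref{green} to $L=D-\lambda w$ and $\varphi$. Adding a real multiple of
$\psi$ to $G$ affects neither (\ref{reproduce}) nor (\ref{pole}), so we may
assume that $\int w\langle\psi,G\rangle=0$. By Lemma \ref{family}\,a) we then
have for all $f\in\mathcal F$
\[
  0=\langle\chi_{w,f}(p),\varphi\rangle
  =\int\langle L\chi_{w,f},G\rangle
  =\lambda\int f\langle\psi,G\rangle.
\]
As $\lambda\neq0$, $G$ is integrable and $\mathcal F$ is dense, this means that
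\begin{equation}
  \label{orthogonal}
  \langle\psi,G\rangle=0\qquad\text{on }M\setminus\{p\}.
\end{equation}
Inserting (\ref{pole}) we get
$\langle x\cdot\psi(x),\varphi\rangle=-\langle\psi(x),x\cdot\varphi\rangle
=o(|x|)\,|\psi(x)|$. Let $\varphi$ run through an orthonormal basis of
$U^\perp$, and let $\pi$ be the orthogonal projection onto $U^\perp$. We obtain
\begin{equation}
  \label{estimate}
  |\pi(x\cdot\psi(x))|\leq\varepsilon(x)\,|x|\,|\psi(x)|,
  \qquad\text{where }\varepsilon(x)\to0\text{ as }x\to0.
\end{equation}

With $P:=\nabla\psi|_p$ we have $\psi(sX)=sP(X)+O(s^2)$. We put $x=sX$ in
(\ref{estimate}), divide by $s^2$ and let $s\to0$. This shows that
$X\cdot P(X)\in U=\im P$ for all $X$, and Lemma \ref{degree} gives $U=0$.
Hence $\pi$ is the identity, and by (\ref{clifford}) the estimate
(\ref{estimate}) becomes $|\psi(x)|\leq\varepsilon(x)|\psi(x)|$. Thus
$\psi(x)=0$ as soon as $\varepsilon(x)<1$.
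\end{proof}

\begin{proof}[Proof of Theorem \ref{opendense}]
To prove density it suffices to show that every set $O$ as in
Lemma \ref{family} meets $N_j$. For $f\in\mathcal F$ let
\[
  B_f:=\{w\in O\mid \psi_w\text{ has a zero $p$ with }
  \chi_{w,f}(p)\notin\im\nabla\psi_w|_p\}.
\]
We have $\partial_t\psi_{w+tf}=\chi_{w+tf,f}$. So by Lemma \ref{sard}, for
every $w\in O$ and almost all small $t$ we have $w+tf\notin B_f$. Hence $B_f$
has empty interior. Moreover $B_f$ is the projection to $O$ of the union over
$0\leq r\leq n$ of the subsets of $O\times M$ defined by
\[
  \psi_w(p)=0,\qquad \dim\im\nabla\psi_w|_p\leq r,\qquad
  \dim\big(\im\nabla\psi_w|_p+\R\chi_{w,f}(p)\big)>r.
\]
The first two conditions are closed and the third is open. Since $O\times M$
is metrizable, each of these subsets is a countable union of closed sets.
The projection $O\times M\to O$ is a closed map, because $M$ is compact.
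Therefore $B_f$ is a countable union of closed subsets of $O$ with empty
interior.

Baire's theorem applies to the open subset $O$ of the Fr\'echet space
$C^\infty(M)$ and provides $w\in O$ which lies in no $B_f$, $f\in\mathcal F$.
By Lemma \ref{key} the zero set of $\psi_w$ is open. It is also closed and
different from $M$. As $M$ is connected, it is empty, and
Lemma \ref{family}\,b) shows that $w\in N_j$.

To prove openness let $w_i\in\weights\setminus N_j$ converge uniformly to
$w\in\weights$. Choose $\xi_i\in E_j(w_i)$ and $p_i\in M$ with
$\max|\xi_i|=1$ and $\xi_i(p_i)=0$. Since $\lambda_j(w_i)\to\lambda_j(w)$, the
spinors $D\xi_i=\lambda_j(w_i)w_i\xi_i$ are uniformly bounded. By (E1) the
$\xi_i$ are bounded in $W^{1,q}$, which for $q>n$ embeds compactly into $C^0$.
Along a subsequence $\xi_i\to\xi$ uniformly and $p_i\to p$. The limit solves
$D\xi=\lambda_j(w)w\xi$ weakly, so $\xi\in E_j(w)$. Since $\max|\xi|=1$ and
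$\xi(p)=0$, we have $w\notin N_j$.
\end{proof}

\end{document}
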